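\documentclass[amssymb,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Graviton noise on geodesic congruences to all orders: focusing and caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we study the effects of graviton noise on a timelike geodesic congruence to all orders in the stochastic tidal force. For weak noise we sum the secular terms of the perturbation series, with an error bound, in the Minkowski, thermal and squeezed states. The resulting moments do not depend on operator ordering. The expansion scalar, unaffected at lowest order, becomes as large as the shear, and the congruence collapses at a time which stays random however weak the noise is. For masses initially at rest in the Minkowski vacuum we obtain the distribution of this time in closed form. Their mean volume is the Legendre polynomial $P_3(\cos\nu t)$, with $\nu$ fixed by the noise kernel. At later times the expansion of any rotation-free congruence follows a Cauchy distribution, and caustics recur at the rate $3\nu/\pi$. Finally, for noise of any strength, we prove that caustics form with probability one, with an exponential bound on the waiting time. This holds for arbitrary initial expansion, shear and rotation, and in any bounded classical tidal field, without an energy condition.
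\end{abstract}

\maketitle

\section{Introduction}

If weak gravitational waves are quantized, freely falling masses are subject to the noise of gravitons. Parikh, Wilczek and Zahariade \cite{PWZ} proposed this noise as indirect evidence for the quantum nature of perturbative gravity, and the Langevin equation for the separation of two masses has since been derived in several ways \cite{Kanno,ChoHu22}. For many masses, the natural questions are how a geodesic congruence is deformed and whether it collapses to a caustic.

Cho and Hu \cite{ChoHu23} treated the noise as a stochastic tidal force and solved the Raychaudhuri equations to lowest order. They found that only the shear responds, and left the higher orders open. Bak, Parikh, Sarkar and Setti computed the mean volume to second order for timelike congruences \cite{Bak23}, and the mean area for null ones \cite{Bak24}. They estimated a collapse time by extrapolating the correction until it cancels the classical volume. At that time, however, all orders are comparable. A recent study of graviton focusing in causal diamonds also works at second order \cite{Silva}. Focusing by fluctuations of the matter stress tensor, which is a different mechanism, has been studied perturbatively and numerically \cite{Ford,Carlip,Drago}.

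The purpose of this work is to solve the problem posed in \cite{ChoHu23} beyond any finite order. For weak noise we obtain the whole deformation tensor through and past the first caustic, the probability distribution of the caustic time, and the late-time distribution of the expansion. For noise of arbitrary strength we obtain a focusing theorem which needs none of the three usual hypotheses \cite{HawEll}, namely vanishing rotation, initial convergence and an energy condition. These results concern the Gaussian test-field model of \cite{ChoHu23,Bak23}, with its frequency cutoff.

Some ingredients are known. Focusing by random curvature goes back to Zel'dovich \cite{Zel}. Related work treats Jacobi fields with random scalar curvature \cite{Lamburt}, conjugate points of random Riemannian metrics \cite{LaGatta}, and lensing by white noise \cite{Fleury}. A rapidly oscillating force produces a mean attraction, as in Kapitza's pendulum, and the averaging of random equations is a classical subject \cite{Khas}. Dettmann, Keating and Prado \cite{Dettmann} applied Kapitza's mechanism to geodesic deviation, and Wang \cite{Wang} related the attraction to the effective stress tensor of gravitational waves. We do not claim this mean force as new. It does not by itself determine the collapse, because the noise also leaves a random imprint of the same order on the initial data. To our knowledge the resulting distributions, their independence of operator ordering, and the focusing theorem have not been obtained before.

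In Sec.~II we recall the noise kernel and derive the bounds on it that we need. In Sec.~III the effect of the tidal force is summed to all orders, first for the Langevin equation and then for its operator version. Sec.~IV applies the result to the deformation tensor and to caustics. Noise of arbitrary strength is treated in Sec.~V, and Sec.~VI contains our conclusions.

\section{Graviton noise}

We set $\hbar=c=1$ and $\kappa^2=16\pi G$. In Fermi normal coordinates about a reference geodesic, a test mass obeys \cite{ChoHu22,ChoHu23}
\begin{equation}
m\ddot z^i=-m\,\partial^i\phi+2{\xi^i}_j z^j ,
\end{equation}
where $\phi$ is a Newtonian potential and $\xi_{ij}$ is a Gaussian force of zero mean. The omitted dissipation term is cubic in $z$, so it drops out on linearizing about $z=0$. Writing the deviation of neighboring geodesics as $\Delta z(t)=J(t)\Delta z(0)$, we have
\begin{equation}
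\ddot J=(K^{\rm cl}+K)J,\qquad J(0)=1,\qquad \dot J(0)=\Omega_0 . \label{jacobi}
\end{equation}
Here $K=2\xi/m$ and $K^{\rm cl}_{ij}=-\partial_i\partial_j\phi$. More generally, $K^{\rm cl}(t)$ may be any given bounded, continuous, symmetric matrix.

The deformation tensor is
\begin{equation}
\Omega=\dot JJ^{-1}=\tfrac13\theta\,1+\sigma+\omega ,
\end{equation}
with expansion scalar $\theta$, shear $\sigma$ and rotation $\omega$. It obeys $\dot\Omega=-\Omega^2+K^{\rm cl}+K$, which contains the Raychaudhuri equations. The oriented volume is $V=\det J$, and $\theta=\dot V/V$. A caustic is a zero of $V$, and $t_c$ denotes the time of the first one. The linear equation (\ref{jacobi}) continues through caustics.

For the squeezed vacuum with parameter $\zeta$ and cutoff $\Lambda$, the noise kernel of \cite{ChoHu23} gives
\begin{equation}
\langle K_{ij}(t)K_{kl}(t')\rangle=\frac{\kappa^2}{10\pi^2}\int_0^\Lambda d\varpi\,\varpi^5\Big[\cosh2\zeta\,\Pi_{ijkl}\cos\varpi(t-t')-\frac{\sinh2\zeta}{12}B_{ijkl}\cos\varpi(t+t')\Big]. \label{kernel}
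\end{equation}
The Minkowski vacuum is the case $\zeta=0$. The tensor $\Pi_{ijkl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\frac13\delta_{ij}\delta_{kl}$ projects onto symmetric traceless matrices. The tensor $B_{ijkl}$ is totally symmetric and traceless, and is built from a unit vector $u$. On symmetric traceless $x$ it acts as
\begin{equation}
(Bx)_{ij}=2x_{ij}-10\big[(xu)_iu_j+u_i(xu)_j\big]+(35u_iu_j-5\delta_{ij})\,u\cdot xu .
\end{equation}
Its eigenvalues are therefore $12,-8,-8,2,2$.

The force $K$ is the time derivative of a process of bounded variance. Let $e_a$, $a=1,\dots,5$, be an orthonormal basis of symmetric traceless matrices. Then $K=\dot s$, where $s=\sum_as_ae_a$ is Gaussian with zero mean and
\begin{equation}
\langle s_a(t)s_b(t')\rangle=\int_0^\infty d\varpi\,\rho(\varpi)\big[\delta_{ab}\cos\varpi(t-t')+\Xi_{ab}\cos\varpi(t+t')\big]. \label{scov}
\end{equation}
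Here $\Xi=\tanh(2\zeta)B/12$, so $\|\Xi\|<1$, and $\rho=\cosh(2\zeta)\kappa^2\varpi^3/10\pi^2$ for $\varpi<\Lambda$. Differentiating in $t$ and $t'$ gives back Eq.~(\ref{kernel}). In what follows $\rho$ may be any nonzero, nonnegative, bounded function of compact support. This allows other shapes of the cutoff. It also covers the thermal state, for which $\Xi=0$ and the vacuum spectrum is multiplied by $\coth(\beta\varpi/2)$.

The spectrum defines a frequency and a dimensionless noise strength,
\begin{equation}
\nu^2=\frac53\int_0^\infty\rho\,d\varpi,\qquad \epsilon=\frac{\sup\rho}{\nu}.
\end{equation}
For the kernel (\ref{kernel}),
\begin{equation}
\nu=\frac{\kappa\Lambda^2}{2\sqrt6\,\pi}\sqrt{\cosh2\zeta},\qquad
\epsilon=\frac{\sqrt6\,\kappa\Lambda}{5\pi}\sqrt{\cosh2\zeta}. \label{nueps}
\end{equation}
We keep the normalization of \cite{ChoHu23}; another one would only rescale $\nu$ and $\epsilon$. In the vacuum with $\Lambda=1\ {\rm m}^{-1}$ we have $\nu\approx2.2\times10^{-27}\,{\rm s}^{-1}$ and $\epsilon\approx2\times10^{-35}$.

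We now put $\tau=\nu t$ and $x(\tau)=s(t)/\nu$, and record three properties of $x$. First, $\sum_ae_a^2=\frac53\,1$ and $B_{ikkj}=0$, so the matrix square satisfies
\begin{equation}
\langle x(\tau)^2\rangle=1 . \label{prop1}
\end{equation}
Second, let $f_a(\tau)$ be real, square integrable and of compact support. Let $f_{\rm c}$ and $f_{\rm s}$ be the integrals of $f$ against $\cos(\varpi\tau/\nu)$ and $\sin(\varpi\tau/\nu)$. Plancherel's theorem gives
\begin{equation}
\Big\langle\Big(\int f\cdot x\,d\tau\Big)^2\Big\rangle=\frac1{\nu^2}\int_0^\infty d\varpi\,\rho\,\big[f_{\rm c}\cdot(1+\Xi)f_{\rm c}+f_{\rm s}\cdot(1-\Xi)f_{\rm s}\big]\le2\pi\epsilon\int|f|^2d\tau . \label{prop2}
\end{equation}
This variance is strictly positive unless $f=0$, because $f_{\rm c}$ and $f_{\rm s}$ are entire functions of $\varpi$. Third, the function $g(\tau)=\nu^{-2}\int\rho\cos(\varpi\tau/\nu)\,d\varpi$ satisfies $\int g^2d\tau=\pi\nu^{-3}\int\rho^2d\varpi\le3\pi\epsilon/5$. Since $\langle x_a(\tau)x_b(\tau')\rangle=\delta_{ab}g(\tau-\tau')+\Xi_{ab}g(\tau+\tau')$, we get
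\begin{equation}
\sup_\tau\int d\tau'\,\langle x_a(\tau)x_b(\tau')\rangle^2\le C\epsilon . \label{prop3}
\end{equation}
In Secs.~II--IV, $C$ denotes constants that do not depend on $\epsilon$ or on the spectrum.

\section{Tidal forces}

\subsection{Summation to all orders}

We remove the derivative from the noise by introducing $p=(\dot J-sJ)/\nu$. Eq.~(\ref{jacobi}) is then exactly equivalent to
\begin{equation}
\frac{dX}{d\tau}={\cal A}X,\qquad X=\begin{pmatrix}J\\p\end{pmatrix},\qquad
{\cal A}=\begin{pmatrix}x&1\\{\cal K}-x^2&-x\end{pmatrix},\qquad {\cal K}=\frac{K^{\rm cl}}{\nu^2}. \label{system}
\end{equation}
The initial values are $J(0)=1$ and $p(0)=-y$, where
\begin{equation}
y=x_0-\Omega_0/\nu,\qquad x_0=x(0). \label{ydef}
\end{equation}
The matrix $x_0$ is Gaussian with covariance $\frac35(1+\Xi)$. It does not become small as $\epsilon\to0$. By Eq.~(\ref{prop1}) the mean of ${\cal A}$ is
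\begin{equation}
\bar{\cal A}=\begin{pmatrix}0&1\\{\cal K}-1&0\end{pmatrix}.
\end{equation}

Consider a window of length $T$ in $\tau$, starting anywhere, and measure $\tau$ from its beginning. Let $\Phi(\tau)$ and $\Psi(\tau)$ be the $6\times6$ propagators of ${\cal A}$ and $\bar{\cal A}$. The matrix $U=\Psi^{-1}\Phi$ obeys
\begin{equation}
\frac{dU}{d\tau}={\cal G}U,\qquad {\cal G}=\Psi^{-1}({\cal A}-\bar{\cal A})\Psi . \label{Ueq}
\end{equation}
Put $\Gamma(\tau)=\int_0^\tau{\cal G}\,d\tau'$ and $I=\int_0^T\|{\cal G}\|\,d\tau$. Integration by parts gives $U-1=\Gamma U-\int_0^\tau\Gamma{\cal G}U\,d\tau'$, and Gronwall's inequality gives $\|U\|\le e^I$. Hence, for every realization,
\begin{equation}
\sup_\tau\|U-1\|\le(1+I)\,e^{I}\sup_\tau\|\Gamma\| . \label{pathwise}
\end{equation}
We estimate the two factors in turn, using the norms $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$.

We have $I\le C(1+Q)$ with $Q=\int_0^T\tr x^2\,d\tau$. Diagonalizing the covariance operator of $x$ on the window gives $Q=\sum_n\ell_ng_n^2$, with independent standard Gaussians $g_n$. By Eqs.~(\ref{prop1}) and (\ref{prop2}), $\sum_n\ell_n=3T$ and $\ell_n\le2\pi\epsilon$. Thus for $\alpha>0$ and $8\pi\alpha\epsilon\le1$,
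\begin{equation}
\langle e^{\alpha Q}\rangle=\prod_n(1-2\alpha\ell_n)^{-1/2}\le e^{6\alpha T}. \label{expmom}
\end{equation}
Every moment of $(1+I)e^I$ is therefore bounded when $\epsilon$ is small.

The entries of ${\cal G}$ are linear combinations of $x_a$ and $x_ax_b-\langle x_ax_b\rangle$ with bounded, nonrandom coefficients. Using Eq.~(\ref{prop2}) for the first kind of term, and Wick's theorem with Eq.~(\ref{prop3}) for the second, we find
\begin{equation}
\langle\|\Gamma(\tau)-\Gamma(\tau')\|^2\rangle\le C\epsilon|\tau-\tau'| .
\end{equation}
We now use two standard results. A polynomial $Y$ of degree at most two in Gaussian variables satisfies $\|Y\|_q\le(q-1)\|Y\|_2$ for $q\ge2$ \cite{Janson}. By Kolmogorov's criterion \cite{RY}, a bound $\|\Gamma(\tau)-\Gamma(\tau')\|_q\le A|\tau-\tau'|^{1/2}$ with $q>2$ implies $\|\sup_\tau\|\Gamma\|\,\|_q\le CA$ when $\Gamma(0)=0$. Here $A=C\sqrt\epsilon$.

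Combining these estimates in Eq.~(\ref{pathwise}) by H\"older's inequality, we arrive at the basic result. For every $q\ge2$ and all sufficiently small $\epsilon$,
\begin{equation}
\|\delta\|_q\le C\sqrt\epsilon,\qquad \delta\equiv\sup_{0\le\tau\le T}\|\Phi(\tau)-\Psi(\tau)\| . \label{main}
\end{equation}
The constant and the allowed range of $\epsilon$ depend only on $q$, $T$ and $\sup\|{\cal K}\|$. In particular they do not depend on where the window starts.

When $K^{\rm cl}=0$, the solution with the initial values (\ref{ydef}) is
\begin{equation}
J=\cos\tau-y\sin\tau+O(\sqrt\epsilon),\qquad p=-\sin\tau-y\cos\tau+O(\sqrt\epsilon). \label{Jsol}
\end{equation}
The errors are uniform on $[0,T]$, in every $q$th mean, at fixed $\Omega_0/\nu$. Since $\nu\propto\kappa$, Eq.~(\ref{Jsol}) contains every order of the expansion in the noise. We write $\bar J$ for the upper block of $\Psi X(0)$, which is the leading term of $J$.

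\subsection{Operator ordering}

The Langevin equation replaces the graviton field by a commuting random variable. For operators, the terms beyond first order depend on an ordering prescription, as noted in \cite{Bak24}. We now show that restoring the commutator does not change the leading result.

Let $s$ be the free field operator in a Gaussian state whose symmetrized correlator is Eq.~(\ref{scov}). Its commutator is
\begin{equation}
[s_a(t),s_b(t')]=-2i\delta_{ab}\int_0^\infty d\varpi\,\rho_0(\varpi)\sin\varpi(t-t'),
\end{equation}
where $\rho_0\le\rho$ is the vacuum spectrum. We read Eq.~(\ref{jacobi}) as an operator equation. The passage to Eq.~(\ref{system}) involves no reordering, and we define $J$ by the Dyson series of Eq.~(\ref{Ueq}). The components of $x_0$ commute with each other, so $\bar J$ is an ordinary random matrix.

Let $w(\tau,\tau')=\max_{ab}|\langle x_a(\tau)x_b(\tau')\rangle|$, now with the unsymmetrized correlator. This function is symmetric and bounded. The derivation of Eq.~(\ref{prop3}) applies to the commutator as well, so the Cauchy--Schwarz inequality gives
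\begin{equation}
\eta\equiv\sup_\tau\int_0^Tw(\tau,\tau')\,d\tau'\le C\sqrt\epsilon .
\end{equation}

Take a product ${\cal O}[J]$, in any order, of $r$ matrix elements of $J$ or their adjoints at times in $[0,T]$. Expand each factor and apply Wick's theorem. Each ${\cal G}$ is an internal vertex with one or two legs. It has no self-contraction, because ${\cal G}$ contains $x^2$ only through $x^2-\langle x^2\rangle$. Each $x_0$ is an external vertex with one leg, and there are at most $r$ of these. The terms without internal vertices add up to $\langle{\cal O}[\bar J]\rangle$.

In the other terms we bound each line by $w$. The time orderings then give a factor $\prod_i1/n_i!$, where $n_i$ is the number of internal vertices from the $i$th factor. Its sum over $n_1+\dots+n_r=n$ is $r^n/n!$. Including the index sums, each diagram with $n$ labeled internal vertices has weight at most $C^n/n!$.

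Every connected component is a chain or a ring, and there are at most $C^nn!$ components on $n$ given internal vertices. For $n\ge2$ we bound the external lines, and one line of a ring, by constants. Integrating along the remaining chain gives at most $C\eta^{n-1}$. For $n=1$ the vertex must be joined to an external one, which gives at most $C\eta$. For small $\eta$, the connected components containing internal vertices thus sum to at most
\begin{equation}
{\cal S}=\sum_{n\ge1}C^n\eta^{\max(n-1,1)}\le C'\eta .
\end{equation}
Lines joining two external vertices contribute a bounded factor. The sum of all diagrams with an internal vertex is consequently at most $C(e^{\cal S}-1)$ in absolute value. The series converges absolutely for small $\epsilon$, and
\begin{equation}
\big|\langle{\cal O}[J]\rangle-\langle{\cal O}[\bar J]\rangle\big|\le C\sqrt\epsilon , \label{ordering}
\end{equation}
with $C$ depending on $r$, $T$, $\sup\|{\cal K}\|$ and $\Omega_0/\nu$. All moments of the operator solution, including those of the volume, agree with the Langevin moments to this accuracy.

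\section{Geodesic congruences}

We return to the Langevin equation. In this section $K^{\rm cl}=0$ unless stated otherwise, and limits $\epsilon\to0$ are taken at fixed $\zeta$ and $\Omega_0/\nu$.

\subsection{The rotation tensor, the expansion scalar and the shear tensor}

The rotation is governed by a classical conservation law. The total tidal tensor is symmetric, so $J^T\dot J-\dot J^TJ$ is constant. Thus, for any noise strength and any $K^{\rm cl}$,
\begin{equation}
\omega(t)=(J^T)^{-1}\omega_0\,J^{-1}. \label{rot}
\end{equation}
No order of the noise can generate rotation, while an initial rotation is modified through $J$.

For the other components we use $\Omega=s+\nu pJ^{-1}$. At a fixed $\tau$, $\det\bar J$ is a nonzero polynomial in $x_0$, so $\bar J$ is invertible with probability one. Eq.~(\ref{Jsol}) then gives
\begin{equation}
\frac{\Omega}{\nu}=x(\tau)-(\sin\tau+y\cos\tau)(\cos\tau-y\sin\tau)^{-1}+o(1), \label{Omega}
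\end{equation}
where $o(1)$ tends to zero in probability. If $\omega_0=0$, then $y$ is symmetric. Writing its eigenvalues as $\tan\varphi_i$, we obtain to the same accuracy
\begin{equation}
\theta=-\nu\sum_{i=1}^3\tan(\nu t+\varphi_i),\qquad
\sigma=s(t)-\nu\big[\tan(\nu t+\arctan y)\big]_{\rm traceless}. \label{thetasigma}
\end{equation}

For masses initially at rest, $\Omega_0=0$, the leading terms of Eq.~(\ref{thetasigma}) at small $\nu t$ are
\begin{equation}
\sigma\simeq s(t)-s(0),\qquad \theta\simeq-\nu^2t\,(3+\tr x_0^2).
\end{equation}
The first is the result of \cite{ChoHu23}. In the vacuum at $\Lambda t\gg1$ it gives $\langle\sigma_{33}^2\rangle=\kappa^2\Lambda^4/30\pi^2$, as found there. The second is negative in every realization, and it becomes comparable to the shear when $\nu t\sim1$.

The mean volume of these masses follows from $\tr x_0=0$, $\langle\tr x_0^2\rangle=3$ and $\langle\det x_0\rangle=0$. Expanding $\det(\cos\tau-x_0\sin\tau)$, we get
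\begin{equation}
\langle V(t)\rangle=\cos^3\nu t-\tfrac32\cos\nu t\,\sin^2\nu t+O(\sqrt\epsilon)=P_3(\cos\nu t)+O(\sqrt\epsilon). \label{volume}
\end{equation}
This holds in all the states considered and, by Eq.~(\ref{ordering}), for the operator solution.

The expansion of Eq.~(\ref{volume}) begins with $1-3\nu^2t^2$. The second-order vacuum result of \cite{Bak23} is $1-7\kappa^2\Lambda^4t^2/80\pi^2=1-\frac{21}{10}\nu^2t^2$. The volume used there is the product of the diagonal elements of $J$. The off-diagonal terms of the determinant add $-\sum_{i<j}\langle J_{ij}J_{ji}\rangle=-\frac9{10}\nu^2t^2$, which accounts for the difference.

\subsection{The first caustic}

We allow any $\Omega_0$, including rotation. For $0<\tau<\pi$,
\begin{equation}
\det\bar J=\sin^3\tau\,\det(\cot\tau-y).
\end{equation}
A real $3\times3$ matrix has a real eigenvalue. Let $\lambda$ be the largest real eigenvalue of $y$. As $\tau$ increases, $\cot\tau$ falls from $+\infty$ to $-\infty$, so $\det\bar J$ first vanishes at $\tau=\arccot\lambda\in(0,\pi)$.

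The discriminant of the characteristic polynomial of $y$ is a polynomial in $x_0$. It is nonzero, since its highest-degree part is the discriminant for $x_0$. Hence $\lambda$ is simple with probability one, and $\det\bar J$ changes sign at its first zero. The first zero is then stable under uniformly small changes of $\bar J$. The distribution of $\bar J$ does not depend on $\epsilon$, so Eq.~(\ref{Jsol}) implies
\begin{equation}
\nu t_c-\arccot\lambda\longrightarrow0\quad\text{in probability as }\epsilon\to0 . \label{tc}
\end{equation}
Thus $t_c<\pi/\nu$ with probability tending to one, whatever the fixed initial data $\Omega_0/\nu$ may be.

For $\Omega_0=0$ and $\Xi=0$ the distribution can be found explicitly. The matrix $y=x_0$ has density proportional to $\exp(-\frac56\tr x_0^2)$. This is the traceless case of the ensemble used by Doroshkevich \cite{Dor} for cosmological pancakes. Write the eigenvalues as $\lambda$ and $-\lambda/2\pm v$, with $0\le v\le3\lambda/2$. Including the Vandermonde factor, the density of $\lambda$ is proportional to
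\begin{equation}
\int_0^{3\lambda/2}dv\,2v\Big(\frac{9\lambda^2}4-v^2\Big)e^{-5\lambda^2/4-5v^2/3}
=\frac9{25}\Big[\Big(\frac{15\lambda^2}4-1\Big)e^{-5\lambda^2/4}+e^{-5\lambda^2}\Big].
\end{equation}
The square bracket integrates to $\sqrt{\pi/5}$ over $\lambda>0$. The probability that $\lambda<a$ is therefore
\begin{equation}
{\cal P}(a)=\frac12\erf\Big(\frac{\sqrt5\,a}2\Big)+\frac12\erf(\sqrt5\,a)-\frac32\sqrt{\frac5\pi}\;a\,e^{-5a^2/4},\qquad a\ge0 .
\end{equation}
We conclude that, in the Minkowski vacuum and in thermal states,
\begin{equation}
\lim_{\epsilon\to0}\Prob(\nu t_c>\tau)=
\begin{cases}{\cal P}(\cot\tau),&0<\tau<\pi/2,\\ 0,&\tau\ge\pi/2 .\end{cases} \label{law}
\end{equation}
The temperature and the shape of the cutoff enter only through $\nu$. In the squeezed vacuum, Eq.~(\ref{tc}) applies with $\nu$ larger by $\sqrt{\cosh2\zeta}$. The five variances of $x_0$ are then $\frac35(1+b\tanh2\zeta)$ with $b=1,-\frac23,-\frac23,\frac16,\frac16$. Squeezing thus affects the shape of the distribution as well as its scale.

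To estimate the magnitude, note that ${\cal P}(1.10)\approx0.50$, so the median of $t_c$ is about $0.74/\nu$. In the vacuum this is $3\times10^{26}$ s for $\Lambda=1\ {\rm m}^{-1}$, and about three months for $\Lambda=2\pi\ {\rm nm}^{-1}$. The extrapolation in \cite{Bak23} corresponds to $0.69/\nu$. It has the right scale, but the actual caustic time has a spread of the same order as its median.

In the vacuum, $\nu^2$ comes from the zero-point modes below the cutoff, and one may wish to cancel the mean attraction by a counterterm. This is covered by taking $K^{\rm cl}=(\nu^2-\mu^2)1$ with $\mu/\nu$ fixed, for which $\bar J=\cos\mu t-(\nu/\mu)\,y\sin\mu t$. For complete cancellation, $\mu=0$, we get $\bar J=1-y\tau$. The same argument then gives, for $\Omega_0=0$ and $\Xi=0$,
\begin{equation}
\lim_{\epsilon\to0}\Prob(\nu t_c>\tau)={\cal P}(1/\tau),\qquad\tau>0 .
\end{equation}
The collapse still takes place on the time scale $1/\nu$, now driven by $x_0$ alone.

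\subsection{The expansion scalar at late times}

Over many periods the errors in Eq.~(\ref{Jsol}) may accumulate. However, Eq.~(\ref{main}) holds in every window, and this suffices to determine the statistics of $\theta$ at all later times.

Let $\omega_0=0$. Then $J^Tp$ is symmetric, so the columns of $X$ span a Lagrangian plane in $\mathbb R^6$. The quantity $\theta/\nu=\tr(pJ^{-1})$ depends only on this plane. Take a window of length $T=\pi$ starting at any time $t_0\ge0$, and choose an orthonormal basis of the plane at $t_0$. In this basis $Z=J-ip$ is unitary at $t_0$. It can therefore be written as $O\,{\rm diag}(e^{i\varphi_j})\,O'$, with $O$ and $O'$ real orthogonal. The propagator $\Psi$ multiplies $Z$ by $e^{i\tau}$, and so gives $\tr(pJ^{-1})=-f(\tau)$ with
\begin{equation}
f(\tau)=\sum_{j=1}^3\tan(\tau+\varphi_j).
\end{equation}

If $\tau$ is uniform on $[0,\pi]$, the distribution of $f$ does not depend on the $\varphi_j$, as observed by Pitman and Williams \cite{PW}. Indeed, $f$ is $\pi$-periodic, maps the upper half plane into itself, and tends to $3i$ as ${\rm Im}\,\tau\to\infty$. Shifting the contour gives $\pi^{-1}\int_0^\pi e^{i\alpha f}d\tau=e^{-3\alpha}$ for $\alpha>0$. This is the characteristic function of the Cauchy distribution of width 3.

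To pass from $\Psi$ to $\Phi$, suppose $\delta\le1$. Discard the values of $\tau$ for which some $|\cos(\tau+\varphi_j)|<2\delta^{1/3}$. They have measure at most $C\delta^{1/3}$. For the remaining values $\|J^{-1}\|\le\delta^{-1/3}$, so $|\theta/\nu+f|\le C\delta^{1/3}$.

Let $F_{t_0}(a)$ be the fraction of the interval $[t_0,t_0+\pi/\nu]$ during which $\theta\le\nu a$. The Cauchy density is bounded, so $F_{t_0}$ differs from the Cauchy distribution function by at most $C\delta^{1/3}$. This is trivially true for $\delta>1$ as well. By Eq.~(\ref{main}),
\begin{equation}
\Big\langle\sup_a\Big|F_{t_0}(a)-\frac12-\frac1\pi\arctan\frac a3\Big|\Big\rangle\le C\epsilon^{1/6}, \label{cauchy}
\end{equation}
uniformly in $t_0$ and in the initial expansion and shear. Sampled over one period at any epoch, $\theta$ has a Cauchy distribution of width $3\nu$.

The same windows give the number ${\cal N}(t)$ of caustics up to time $t$, counted with multiplicity $\dim\ker J$. Caustics occur when an eigenvalue of the unitary matrix $Z\bar Z^{-1}$ equals $-1$, where $\bar Z=J+ip$. Since the upper right block of ${\cal A}$ is positive, the eigenvalues always cross $-1$ in the same direction \cite{Arnold}. Hence ${\cal N}(t)$ differs by at most 3 from the increase of $\pi^{-1}\arg\det Z$.

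In a window where $\delta$ is below a small constant $\delta_0$, $\arg\det Z$ increases by $3\pi+O(\delta)$. In any window its change is at most $C\int\|{\cal A}\|\,d\tau\le C(1+Q)$, as one sees by evaluating its derivative in an orthonormal basis. The mean error per window is thus at most $C\langle(1+Q)\delta\rangle/\delta_0\le C\sqrt\epsilon$. Summing over windows, we obtain for all $t>0$
\begin{equation}
\Big\langle\Big|{\cal N}(t)-\frac{3\nu t}\pi\Big|\Big\rangle\le C\,(1+\sqrt\epsilon\,\nu t). \label{rate}
\end{equation}

\section{Caustics at arbitrary noise strength}

Without noise, caustics are easy to avoid. In flat spacetime, a congruence with pure initial rotation has $V=1+\frac12\omega_{0ij}\omega_{0ij}t^2$. We now show that, in the presence of noise of any strength, no choice of $\Omega_0$ or of the bounded field $K^{\rm cl}$ avoids them. We first construct a noise history that forces a caustic in every congruence at once. We then show that nearby histories keep recurring.

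For a symmetric traceless matrix $a$, define
\begin{equation}
{\cal A}_a=\begin{pmatrix}a&1\\-1-a^2&-a\end{pmatrix}.
\end{equation}
Since ${\cal A}_a^2=-1$, we have $e^{\tau{\cal A}_a}=\cos\tau+{\cal A}_a\sin\tau$. Let $X$ be any $6\times3$ matrix of rank 3, with blocks $J$ and $p$. The determinant of the upper block of $e^{\tau{\cal A}_a}X$ is
\begin{equation}
D_a(\tau,X)=\det\big[J\cos\tau+(p+aJ)\sin\tau\big].
\end{equation}
It satisfies $D_a(\tau+\pi,X)=-D_a(\tau,X)$. It therefore takes both signs on $[0,2\pi]$, unless it vanishes identically.

For every $X$ there is an $a$ for which it does not vanish identically. Any symmetric matrix $S$ can be written as $a+\cot\tau$, so it is enough to find a symmetric $S$ with $\det(p+SJ)\ne0$. This condition says that the plane spanned by $X$ is complementary to the Lagrangian plane $\{(v,-Sv):v\in\mathbb R^3\}$. Such graphs are dense among Lagrangian planes, and complementarity is an open condition. So we only need some Lagrangian complement.

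The symplectic form has rank 0 or 2 on the plane of $X$. In a suitable symplectic basis $(u_i,v_i)$, this plane is spanned by $u_1,u_2,u_3$ in the first case and by $u_1,v_1,u_2$ in the second. Lagrangian complements are spanned by $v_1,v_2,v_3$ and by $u_1+u_3,\ v_1-v_3,\ v_2$, respectively. This proves the claim.

A change of basis in the plane multiplies $D_a$ by a nonzero constant, so we may assume $X^TX=1$. These matrices form a compact set. Hence there are finitely many matrices $a_1,\dots,a_M$ and a number $d>0$ with the following property: for each $X$, some $D_{a_j}(\tau,X)$ takes a value above $d$ and a value below $-d$.

Let $\Psi_*(\tau)$, $0\le\tau\le2\pi M$, be the propagator that follows ${\cal A}_{a_j}$ during the $j$th interval of length $2\pi$. It returns to the identity at the end of each interval. Every continuous propagator uniformly close enough to $\Psi_*$ thus makes $\det J$ change sign, for all $X$ simultaneously.

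Such a propagator arises from Eq.~(\ref{system}). Let $E_1,E_2,E_3$ be the symmetric matrices with a single pair of off-diagonal entries equal to 1 and all other entries zero. Then $\sum_lE_l^2=2$. On the $j$th interval put
\begin{equation}
x^{(n)}(\tau)=a_j+\sum_{l=1}^3E_l\sin(nl\tau),\qquad{\cal K}=0 .
\end{equation}
As $n\to\infty$, ${\cal A}$ stays bounded and converges weakly to ${\cal A}_{a_j}$. We apply Eq.~(\ref{pathwise}) with $\Psi_*$ in place of $\Psi$. The quantity $I$ is bounded and $\Gamma\to0$ uniformly, so $\Phi\to\Psi_*$ uniformly.

Fix a large $n$ and write $x_*=x^{(n)}$. The propagator depends continuously on ${\cal A}$ in $L^1$. There is therefore a number $R>0$ such that
\begin{equation}
\|x-x_*\|_{L^2[0,2\pi M]}<R,\qquad\sup\|{\cal K}\|<R \label{trap}
\end{equation}
together force $V$ to change sign in every congruence. Neither $M$ nor $R$ depends on the noise or on the background.

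The derivation of Eq.~(\ref{system}) holds with any positive number in place of $\nu$. For a time interval of length $h$ we use $\nu_*=2\pi M/h$. Then ${\cal K}=K^{\rm cl}/\nu_*^2$, and the second condition in Eq.~(\ref{trap}) holds for all sufficiently small $h$. We fix such an $h$. For the interval $[jh,(j+1)h]$ define
\begin{equation}
\chi_j=\max\big(0,\,1-\|x-x_*\|_{L^2}/R\big),\qquad x(\tau)=s(jh+\tau/\nu_*)/\nu_* .
\end{equation}
Then $0\le\chi_j\le1$, and $\chi_j>0$ implies a caustic inside that interval. As a function of $s\in L^2(dt)$ on the interval, $\chi_j$ has a Lipschitz constant $L$ independent of $j$.

By the remark after Eq.~(\ref{prop2}), the covariance operator of $s$ on a finite interval is injective. A centered Gaussian measure on a Hilbert space with injective covariance gives positive probability to every ball \cite{Bog}. Hence $\langle\chi_j\rangle>0$.

As $j\to\infty$, the $\Xi$ term of Eq.~(\ref{scov}) tends to zero on the $j$th interval by the Riemann--Lebesgue lemma. The distributions of the translated paths are tight because $\langle\tr K^2\rangle$ is bounded. They therefore converge to that of the stationary process with $\Xi=0$, for which $\langle\chi_j\rangle$ is also positive. It follows that $\langle\chi_j\rangle\ge m_0>0$ for all $j$.

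Different intervals are not independent, but Gaussian concentration does not require independence. If the covariance operator has norm at most $\Sigma^2$ and $Y$ has Lipschitz constant $L_Y$, then for $\alpha>0$ \cite{Bog}
\begin{equation}
\Prob\big(Y\le\langle Y\rangle-\alpha\big)\le\exp\big(-\alpha^2/2\Sigma^2L_Y^2\big).
\end{equation}
Take $Y_n=\sum_{j=0}^{n-1}\chi_j$, whose Lipschitz constant is at most $L\sqrt n$. In the original time variable, Eq.~(\ref{prop2}) gives $\Sigma^2=2\pi\sup\rho$. Therefore
\begin{equation}
\Prob\Big(Y_n\le\frac{m_0n}2\Big)\le\exp\Big(-\frac{m_0^2\,n}{16\pi L^2\sup\rho}\Big). \label{conc}
\end{equation}
Every congruence has at least $Y_n$ distinct caustics before the time $nh$.

We have thus proved the following. For any noise of the form (\ref{scov}) and any bounded $K^{\rm cl}$, there are constants $C,\gamma>0$ such that
\begin{equation}
\Prob\big(\text{some }\Omega_0\text{ has no caustic in }[0,t]\big)\le Ce^{-\gamma t}. \label{focusing}
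\end{equation}
By Eq.~(\ref{conc}) and the Borel--Cantelli lemma, with probability one every congruence has infinitely many caustics, at an asymptotic rate of at least $m_0/2h$. No sign is assumed for $\theta_0$ or $\tr K^{\rm cl}$, and $\omega_0$ is arbitrary. The result includes the repulsive field $K^{\rm cl}=H^2\,1$, although the argument then relies on rare fluctuations if $H\gg\nu$.

Since $h$ can be arbitrarily small and the interval can be placed anywhere, $V$ changes sign with positive probability in any given time interval. The integral of $|\theta|=|\dot V/V|$ diverges when this happens. Hence $\int\langle|\theta|\rangle\,dt=\infty$ over every interval. The finite moments of $\theta$ obtained order by order should therefore not be read as moments of the exact expansion scalar.

\section{Conclusions and discussions}

We have followed a geodesic congruence in graviton noise to all orders in the tidal force. For weak noise its evolution on the time scale $1/\nu$ is fixed by the frequency $\nu$ and one Gaussian matrix, Eq.~(\ref{Jsol}). Rotation is never generated, while the expansion grows to the size of the shear and then diverges. The lowest-order description of \cite{ChoHu23} is the regime $\nu t\ll1$. The second-order volume and the extrapolated collapse time of \cite{Bak23} are replaced by Eqs.~(\ref{volume}) and (\ref{law}), and the later behavior is given by Eqs.~(\ref{cauchy}) and (\ref{rate}). At any noise strength, Eq.~(\ref{focusing}) shows that caustics are unavoidable.

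These are statements about a model in which the tidal field is Gaussian, has a cutoff, and is prescribed on a fixed background. They include neither graviton self-interactions nor the backreaction of the gravitons on that background. Both may matter at $\nu t\sim1$, since $\nu^2$ is of the order of $G$ times the graviton energy density \cite{Isaacson,Wang}. Independence of operator ordering has been shown for moments on the time scale $1/\nu$, whereas the statements on individual caustics and on late times refer to the Langevin equation. A caustic here is a crossing of test geodesics and does not imply a curvature singularity.

Two extensions seem natural. One is the slow growth of the volume between caustics, which is governed by Lyapunov exponents that Eq.~(\ref{main}) is too coarse to resolve. The other is to use the noise kernel of a black hole or cosmological spacetime. Eq.~(\ref{system}) remains exact whenever the stochastic tidal force is written as a time derivative, so the same starting point is available there.

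\end{document}
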